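\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\medskip\refstepcounter{para}{\bf \thepara}\ --- }

\newcommand{\GL}{{\rm GL}}
\newcommand{\Tri}{{\rm Tri}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\coNP}{{\sf coNP}}
\newcommand{\inn}{{\tt in}}
\newcommand{\out}{{\tt out}}
\newcommand{\ins}{{\tt ins}}
\newcommand{\ext}{{\tt ext}}
\newcommand{\Choice}{{\tt Choice}}

\begin{document}
\title{Triangles of flags: the nonvanishing of\\
Hecke structure constants is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three permutations $u,v,w$ are the relative positions of three complete flags if and only if $BwB\subset BuB\,BvB$, that is, if and only if $T_w$ occurs in the product $T_uT_v$ in the Iwahori--Hecke algebra. We prove that deciding this condition is \NP-complete, even when $u$ and $v$ are fixed explicit permutations with two descents and one descent. So, unless $\NP=\coNP$, these triples admit no description of Horn type.
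\end{abstract}

\section{Introduction}

\para This paper is about a question of linear algebra:
\begin{center}
Which triples of permutations occur as\\ the pairwise relative positions of three flags?
\end{center}
Fix a field. Let $B\subset\GL_n$ be the group of upper triangular matrices. We identify $w\in S_n$ with the matrix $e_j\mapsto e_{w(j)}$, and write $C(w)=BwB$. Two complete flags $gB$ and $hB$ are in position $w$ when $g^{-1}h\in C(w)$. The question asks for a description of
$$
\Tri(n)=\{(u,v,w)\in S_n^3\;:\;C(w)\subset C(u)\,C(v)\}.
$$
Equivalently, it asks when two Schubert cells, attached to two flags in a given position, have a common point.

Let $s_i$ be the transposition $(i,i+1)$ and let $\ell$ be the length. Products of cells are governed by a classical rule \cite[Ch.~IV, \S2]{Bou}.

\begin{theo}\label{th:rule}
Let $x,t\in S_n$. If $\ell(xt)=\ell(x)+\ell(t)$, then $C(x)C(t)=C(xt)$. Moreover,
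$$
C(x)\,C(s_i)=
\begin{cases}
C(xs_i)&\text{if }x(i)<x(i+1),\\
C(xs_i)\cup C(x)&\text{if }x(i)>x(i+1).
\end{cases}
$$
\end{theo}

In particular, $\Tri(n)$ is independent of the field. In the Iwahori--Hecke algebra \cite{Iwa}, the product $T_xT_{s_i}$ is $T_{xs_i}$ in the first case and $qT_{xs_i}+(q-1)T_x$ in the second. No cancellation can occur for $q>1$. So, writing $T_uT_v=\sum_w c_{uv}^w(q)\,T_w$, we have
$$
(u,v,w)\in\Tri(n)\iff \text{the polynomial } c_{uv}^w \text{ is nonzero}.
$$
Iterating the rule expresses $c_{uv}^w$ as a sum over certain subwords of a reduced word of $v$. This formula and the corresponding decomposition of the variety of triangles were developed by Kawanaka \cite{Kaw}, Deodhar \cite{Deo} and Curtis \cite{Cur}; see also \cite{SSV,APV}. As a test for nonvanishing, it leaves exponentially many subwords to examine.

\para Several neighbouring questions have much better answers. The first is the case of two opposite flags, solved by Deodhar \cite{Deo}. Let $w_0$ be the longest element of $S_n$.

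\begin{theo}\label{th:Deo}
The triple $(u,w_0,w)$ belongs to $\Tri(n)$ if and only if $ww_0\leq u$ in the Bruhat order.
\end{theo}

The second is obtained by replacing flags with lattices. Let $\mathcal O$ be a discrete valuation ring with uniformizer $\pi$, and set $K=\GL_n(\mathcal O)$. Work of Green, Klein, Klyachko and Knutson--Tao gives the following (see \cite{KT,Ful}, and \cite{KLM} for other groups).

\begin{theo}\label{th:Horn}
Let $\lambda,\mu,\nu$ be partitions with at most $n$ parts. Then $K\pi^\nu K\subset K\pi^\lambda K\,\pi^\mu K$ if and only if $|\nu|=|\lambda|+|\mu|$ and $(\lambda,\mu,\nu)$ satisfies Horn's inequalities.
\end{theo}

This condition can be tested in polynomial time \cite{DM}. Finally, for Schubert varieties attached to three \emph{general} flags, Pak and Robichaux \cite{PR} decide nonemptiness of the intersection in randomized polynomial time.

\para It is natural to look for a comparable description of $\Tri(n)$. To our knowledge, none was known, and the complexity of the problem had not been determined. We prove that {\bf the problem is \NP-complete}, and that it remains so when two sides of the triangle are fixed.

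For $n\geq1$, set $N=2n^2+n$. Define two elements of $S_N$, in one-line notation, by
\begin{align*}
u_n&=(n^2+n+1,\dots,N,\ \ n^2+1,\dots,n^2+n,\ \ 1,\dots,n^2),\\
v_n&=(n^2+n+1,\dots,N,\ \ 1,\dots,n^2+n).
\end{align*}

\begin{theo}\label{th:main}
The following two problems are \NP-complete under polynomial-time many-one reductions.
\begin{enumerate}
\item Given $n$ and $u,v,w\in S_n$, decide whether $(u,v,w)\in\Tri(n)$.
\item Given $n$ and $w\in S_{2n^2+n}$, decide whether $C(w)\subset C(u_n)\,C(v_n)$.
\end{enumerate}
\end{theo}

In Theorem~\ref{th:Horn}, the absence of a triangle always has a short proof, namely one violated inequality. Theorem~\ref{th:main} shows that no such statement holds for flags, unless $\NP=\coNP$ (Corollary~\ref{cor:Horn}). It also applies to the other classical types and to the affine Hecke algebras of type $A$ (Corollary~\ref{cor:types}).

\para The proof has two steps. First, we show that a polygon of flags can be folded into a triangle in a larger space (Proposition~\ref{prop:fold}). We may then use products of arbitrarily many cells. Second, we encode a Boolean formula in such a product. Both steps use the same principle. When an entry of a permutation has exactly as many chances to move as it needs to reach its target, all these moves are forced, and the problem reduces to a smaller one.

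The use of block matrices to encode a product of matrices is classical; a close relative is Zelevinsky's map \cite{Zel}. Forcing by tight constraints is also familiar from hardness proofs for routing in grids, such as \cite{Marx}. Apart from Theorem~\ref{th:rule}, the only result we use is the \NP-completeness of planar monotone satisfiability, due to de Berg and Khosravi \cite{dBK}.

\para Section~\ref{sec:runs} restates Theorem~\ref{th:rule} in terms of words. Section~\ref{sec:fold} reduces polygons to triangles. Section~\ref{sec:prog} introduces a small programming language for products of cells, and Section~\ref{sec:choice} writes a binary choice in it. Formulas are encoded in Section~\ref{sec:sat}, and the conclusions are drawn in Section~\ref{sec:end}.

\section{Products of Bruhat cells}\label{sec:runs}

\para{\bf Gates and runs.} A \emph{word} is a finite sequence of distinct letters from a totally ordered set. A permutation $x$ is the word $x(1)\cdots x(n)$. The \emph{gate} $s_i$ acts on the letters in positions $i$ and $i+1$ as follows:
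\begin{center}
\emph{it may always exchange them;\\ it may leave them in place only if the left one is the larger.}
\end{center}
A \emph{run} of a sequence of gates is a sequence of such choices, made from the first gate to the last. For $x,t_1,\dots,t_m\in S_n$, set
$$
R(x;t_1,\dots,t_m)=\{y\in S_n\;:\;C(y)\subset C(x)C(t_1)\cdots C(t_m)\}.
$$
Choose a reduced expression for each $t_i$ and concatenate them. By Theorem~\ref{th:rule}, $R(x;t_1,\dots,t_m)$ is the set of ends of the runs of this sequence that start at $x$.

For example, the gates $s_2,s_1$ lead from $231$ to $231$ or $213$, and then to $321$, $213$ or $123$. So $R(231;s_2s_1)=\{123,213,321\}$.

\para We record two properties of runs.

\emph{Locality.} Gates that involve only an interval of positions leave the other positions unchanged. Their possible effects depend only on the relative order of the letters in this interval.

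\emph{Mirror symmetry.} The rule for a gate is unchanged if we reverse both the order of the positions and the order of the letters.

\section{From polygons to triangles}\label{sec:fold}

\subsection{Exchanging two blocks}

\para Let $e$ be the identity of $S_n$. For $a,b\in S_n$, set
$$
[a,b]=\bigl(n+a(1),\dots,n+a(n),\,b(1),\dots,b(n)\bigr)
=\begin{pmatrix}0&b\\a&0\end{pmatrix}\in S_{2n}.
$$
Set $\tau=[e,e]$. It has length $n^2$, and right multiplication by $\tau$ exchanges the two halves of a word.

\begin{lemma}\label{lem:block}
Let $r,r',t\in S_n$.
\begin{enumerate}
\item If each letter of the first half of $x\in S_{2n}$ is smaller than each letter of the second half, then $R(x;\tau)=\{x\tau\}$.
\item $[r',t^{-1}]\in R([r,e];\tau)$ if and only if $r'\in R(r;t)$.
\item $[t^{-1},r']\in R([e,r];\tau)$ if and only if $r'\in R(r;t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first assertion, $\ell(x\tau)=\ell(x)+n^2$, so Theorem~\ref{th:rule} applies.

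For the others, let $U$ be the group of matrices $\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)$. Since $\tau$ normalizes the block diagonal part of $B$, we have $C(\tau)=U\tau B$. So $C([a,b])C(\tau)$ is the union of the double cosets of the matrices
$$
\begin{pmatrix}0&b\\a&0\end{pmatrix}
\begin{pmatrix}1&Y\\0&1\end{pmatrix}
\begin{pmatrix}0&1\\1&0\end{pmatrix}
=\begin{pmatrix}b&0\\X&a\end{pmatrix},
$$
where $X=aY$ is an arbitrary $n\times n$ matrix. The rank of the lower left block is constant on a double coset. So this matrix can lie in a cell $C([a',b'])$ only if $X$ is invertible. In that case,
$$
\begin{pmatrix}1&-bX^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}b&0\\X&a\end{pmatrix}
\begin{pmatrix}1&-X^{-1}a\\0&1\end{pmatrix}
=\begin{pmatrix}0&-bX^{-1}a\\X&0\end{pmatrix}.
$$
The block diagonal elements of $B$ act independently on the two nonzero blocks. Hence
$$
[a',b']\in R([a,b];\tau)\iff
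\text{there is } X\in C(a') \text{ with } bX^{-1}a\in C(b').
$$
In the second assertion, this says that some $X\in C(r')$ lies in $rC(t)$. In the third, it says that $rX^{-1}\in C(r')$ for some $X^{-1}\in C(t)$. Both conditions mean that $rC(t)$ meets $C(r')$, that is, $r'\in R(r;t)$.
\end{proof}

\subsection{The folding}

\para Fix $n,k\geq1$. We cut a word of length $(2k+1)n$ into $2k+1$ \emph{slots} of $n$ consecutive positions. For $t\in S_n$, let $t^{[j]}$ be the word $t$ with $(j-1)n$ added to each letter. Its set of letters is denoted by $I_j$.

Given $y,t_1,\dots,t_{2k}\in S_n$, define three elements of $S_{(2k+1)n}$ by concatenation:
\begin{align*}
u&=e^{[k+2]}\cdots e^{[2k+1]}\ \ e^{[k+1]}\ \ e^{[1]}\cdots e^{[k]},\\
v&=e^{[k+2]}\cdots e^{[2k+1]}\ \ e^{[1]}\cdots e^{[k+1]},\\
w&=(t_2^{-1})^{[2k+1]}\,(t_4^{-1})^{[2k]}\cdots(t_{2k}^{-1})^{[k+2]}\ \ y^{[k+1]}\ \
(t_{2k-1}^{-1})^{[k]}\cdots(t_3^{-1})^{[2]}\,(t_1^{-1})^{[1]}.
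\end{align*}
When $k=n$, we have $u=u_n$ and $v=v_n$.

\begin{prop}\label{prop:fold}
We have $w\in R(u;v)$ if and only if $y\in R(e;t_1,\dots,t_{2k})$.
\end{prop}

\begin{proof}
Let $\sigma_i$ be the copy of $\tau$ that exchanges slots $i$ and $i+1$. For $1\leq j\leq k$, set
$$
\rho_j=\sigma_{k+1}\sigma_{k+2}\cdots\sigma_{2k+1-j},
\qquad
\lambda_j=\sigma_k\sigma_{k-1}\cdots\sigma_j.
$$
Multiply the identity successively by $\rho_1,\lambda_1,\dots,\rho_k,\lambda_k$. The factor $\rho_j$ carries $I_{k+2-j}$ from the middle slot to slot $2k+2-j$. The factor $\lambda_j$ carries $I_{k+1+j}$ from the middle slot to slot $j$. Thus
$$
v=\rho_1\lambda_1\cdots\rho_k\lambda_k.
$$
This product has $k(k+1)$ factors $\sigma_i$, each of length $n^2$, and $\ell(v)=k(k+1)n^2$. So the lengths add, and $R(u;v)$ can be computed one factor at a time.

No factor after $\rho_j$ involves slot $2k+2-j$, and no factor after $\lambda_j$ involves slot $j$. We say that these factors \emph{close} these slots. A partial run is \emph{correct} if each closed slot agrees with $w$. We claim that the correct runs of $\rho_1\lambda_1\cdots\rho_{j-1}\lambda_{j-1}$ leave in slots $j,\dots,2k+2-j$ exactly the words
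\begin{equation}\label{eq:stage}
e^{[k+2]}\cdots e^{[2k+2-j]}\ \ r^{[k+1]}\ \ e^{[j]}\cdots e^{[k]},
\qquad r\in R(e;t_1,\dots,t_{2j-2}).
\end{equation}
For $j=1$ this is the definition of $u$, and for $j=k+1$ it is the proposition.

Assume the claim for some $j\leq k$, and apply $\rho_j$ to \eqref{eq:stage}. In a correct run, the letters of $I_j$ must reach slot $2k+2-j$. Only the first factor of $\rho_j$ involves the middle slot. So, after this factor, no letter of $I_j$ is in the middle slot. Slots $k+1$ and $k+2$ then contain $(r')^{[k+1]}\,b^{[j]}$ for some $r',b\in S_n$. By Lemma~\ref{lem:block}(1), the remaining factors of $\rho_j$ carry $b^{[j]}$ across the larger blocks $e^{[j+1]},\dots,e^{[k]}$, without changing the inside of any block. The run is therefore correct exactly when $b=t_{2j-1}^{-1}$. By Lemma~\ref{lem:block}(2), the possible values of $r'$ are then the elements of $R(r;t_{2j-1})$.

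Now apply $\lambda_j$. The letters of $I_{2k+2-j}$ must reach slot $j$. So, after the first factor, slots $k$ and $k+1$ contain $a^{[2k+2-j]}\,(r'')^{[k+1]}$ for some $a,r''\in S_n$. The remaining factors carry $a^{[2k+2-j]}$ across the smaller blocks on its left. The run is correct exactly when $a=t_{2j}^{-1}$. By Lemma~\ref{lem:block}(3), the possible values of $r''$ are the elements of $R(r';t_{2j})$. This proves the claim for $j+1$.
\end{proof}

\section{Programs}\label{sec:prog}

\subsection{Definition}

\para It is convenient to let the word grow and shrink. A \emph{program} is a sequence of instructions acting on a word $W$, which is initially empty. The instructions are:
\begin{itemize}
\item a gate $s_i$, with $1\leq i<|W|$;
\item $\inn_l(z)$ and $\inn_r(z)$, which add the letter $z$ at the left or the right end of $W$;
\item $\out_l(z)$ and $\out_r(z)$, which delete the first or the last letter of $W$ if this letter is $z$, and \emph{fail} otherwise.
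\end{itemize}
We require each letter to occur in exactly one instruction $\inn$ and in exactly one instruction $\out$, in this order. The length of $W$ and its set of letters at a given time do not depend on the choices made at the gates. The program is \emph{feasible} if it has a run in which no instruction fails.

\begin{lemma}\label{lem:prog}
From a program with $n$ letters, one can compute in polynomial time $x,y\in S_n$ and indices $i_1,\dots,i_m$ such that the program is feasible if and only if $y\in R(x;s_{i_1},\dots,s_{i_m})$.
\end{lemma}

\begin{proof}
Number the letters $1,\dots,n$ in increasing order. We represent the state of the program by the word
$$
O_l\ U_l\ W\ U_r\ O_r .
$$
Here $U_l$ and $U_r$ consist of the letters still to be added on the left and on the right; the sooner a letter is to be added, the closer it is to $W$. The words $O_l$ and $O_r$ consist of the letters already deleted on each side; the earlier a letter was deleted, the farther it is from $W$. These four words depend only on the time. Let $x$ and $y$ represent the initial and the final state.

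An instruction $\inn$ does not change this word, and we translate it by no gate. A gate is translated by the gate on the corresponding positions. We translate $\out_l(z)$ by
$$
s_{d+f},\ s_{d+f-1},\ \dots,\ s_{d+1},\qquad\text{where } d=|O_l|,\ f=|U_l|,
$$
and $\out_r(z)$ by the mirror image of this sequence.

A run of the program without failure gives a run from $x$ to $y$: one exchanges at every gate coming from an instruction $\out$.

Conversely, take a run from $x$ to $y$. Suppose that it represents a run of the program up to an instruction $\out_l(z)$. After the translation of this instruction, no gate involves position $d+1$. So this position must then contain $y(d+1)=z$. Before the translation, $z$ belongs to $W$, so its position is at least $d+f+1$. It can reach position $d+1$ only if it is the first letter of $W$ and all $f$ gates exchange. Thus the instruction does not fail, and the new word represents the new state. The case of $\out_r(z)$ is symmetric, and we conclude by induction.
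\end{proof}

\subsection{Insertion and extraction}

\para Let $h$ be the current length of $W$. We use four abbreviations:
$$
\begin{array}{ll@{\qquad}ll}
\ins_l(z,i):&\inn_l(z),\ s_1,\dots,s_{i-1};&
\ext_l(z,i):&s_{i-1},\dots,s_1,\ \out_l(z);\\[2pt]
\ins_r(z,i):&\inn_r(z),\ s_h,\dots,s_i;&
\ext_r(z,i):&s_i,\dots,s_{h-1},\ \out_r(z).
\end{array}
$$
If $z$ is smaller than the first $i-1$ letters of $W$, every gate of $\ins_l(z,i)$ must exchange. The only possible effect is then to insert $z$ in position $i$. The same holds for $\ins_r(z,i)$ if $z$ is larger than the letters in positions $i,\dots,h$. {\bf All our insertions will be of this forced kind.}

\begin{lemma}\label{lem:ext}
Let $z$ be in position $j$ in $W$. If $j=i$, then $\ext_r(z,i)$ can be run without failure. In any run of $\ext_r(z,i)$ without failure, the following hold.
\begin{enumerate}
\item We have $j\geq i$. If $j>i$, some letter in positions $i,\dots,j-1$ is larger than $z$.
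\item The effect is to permute the letters in positions $i,\dots,j-1$ among themselves and to delete $z$.
\end{enumerate}
The mirror statements hold for $\ext_l(z,i)$.
\end{lemma}

\begin{proof}
If $j=i$, it suffices to exchange at every gate. If $j<i$, no gate moves $z$, and the last instruction fails. Suppose that $j>i$. The gates before $s_{j-1}$ permute the letters in positions $i,\dots,j-1$. The gate $s_{j-1}$ cannot exchange, because $z$ would then remain in position $j-1$. So the letter on the left of $z$ is larger than $z$. Finally, whenever $j\geq i$, the gates $s_j,\dots,s_{h-1}$ must all exchange.
\end{proof}

\section{A binary choice}\label{sec:choice}

\subsection{Description}

\para Suppose that $W=PQ$ is a concatenation of two words. Let $H,M,L$ be three new letters such that
\begin{equation}\label{eq:order}
H>\text{letters of }P>M>\text{letters of }Q>L.
\end{equation}
Set $p=|P|+1$, and let $0\leq a\leq|P|$ and $0\leq b\leq|Q|$. The following sequence of instructions allows one to modify the end of $P$ or the beginning of $Q$, but not both.

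\medskip
\noindent$\Choice(a,b)$:
\begin{enumerate}
\item $\ins_r(H,p)$, $\ins_r(M,p+1)$, $\ins_l(L,p+2)$;
\item $s_p,\ s_{p+1}$;
\item $s_{p-1},\dots,s_{p-a},\ s_{p-a},\dots,s_{p-1}$;
\item $s_{p+2},\dots,s_{p+1+b},\ s_{p+1+b},\dots,s_{p+2}$;
\item $s_p,\ s_{p+1}$;
\item $\ext_r(H,p)$, $\ext_l(L,p+1)$, $\ext_r(M,p)$.
\end{enumerate}
Steps 3 and 4 consist of $2a$ and $2b$ gates. By \eqref{eq:order}, the insertions are forced and give the word $P\,HML\,Q$. We call positions $p,p+1,p+2$ the \emph{window}.

\subsection{The possible outcomes}

\begin{prop}\label{prop:only}
A run of $\Choice(a,b)$ without failure ends at a word $P'Q'$, where $P'$ is obtained from $P$ by permuting its last $a$ letters and $Q'$ is obtained from $Q$ by permuting its first $b$ letters. Moreover,
$$P'=P\quad\text{or}\quad Q'=Q.$$
\end{prop}

\begin{proof}
After step 2, the window contains a word
$$
z_1z_2z_3\in\{HML,\ MHL,\ HLM,\ MLH\}.
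$$
Step 3 involves only positions $p-a,\dots,p$. Step 4 involves only positions $p+2,\dots,p+2+b$. We first show that the window again contains $z_1z_2z_3$ after step~4.

The letter $H$ is the largest of the word. By Lemma~\ref{lem:ext}, it is in position $p$ after step 5, and its extraction changes nothing else. Likewise, $L$ is the smallest letter. So it is in position $p+2$ after step 5, and its extraction changes nothing else. Step 5 acts inside the window. Hence $H$ and $L$ are in the window after step 4. Each of steps 3 and 4 involves a single position of the window, so $H$ and $L$ are where they were after step 2.

Suppose that $M$ is outside the window after step 4. If $M=z_1$, its position is smaller than $p$. This is still true when $\ext_r(M,p)$ begins, and this instruction fails. If $M=z_3$, its position is larger than $p+2$. Once $H$ and $L$ are deleted, the positions from $p$ onwards contain $M$ and the letters of $Q$, and $M$ is not the first of them. Since $M$ is larger than the letters of $Q$, Lemma~\ref{lem:ext} shows again that $\ext_r(M,p)$ fails.

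So the word after step 4 is $P'\,z_1z_2z_3\,Q'$, with $P'$ and $Q'$ as in the statement. Step 5 turns the window into $HML$, and step 6 deletes it. The gates $s_p,s_{p+1}$, in this order, cannot bring a letter from position $p+2$ to position $p$. So $z_1z_2z_3\neq MLH$. In the three other cases, $z_1=H$ or $z_3=L$.

If $z_1=H$, the first $a$ gates of step 3 must exchange, and they carry $H$ to position $p-a$. Since $H$ comes back to position $p$, the last $a$ gates exchange too. Hence $P'=P$. By symmetry, $z_3=L$ implies $Q'=Q$.
\end{proof}

\para A word of even length is a \emph{chain of pairs} if, when it is cut into consecutive pairs, both letters of each pair are larger than both letters of the next pair. There is no condition inside a pair.

\begin{prop}\label{prop:if}
Suppose that the last $a$ letters of $P$ form a chain of pairs. Then $\Choice(a,b)$ has a run without failure that puts each of these pairs in increasing order and changes nothing else. The same holds for the first $b$ letters of $Q$.
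\end{prop}

\begin{proof}
In step 2, choose $MHL$. In step 3, the gate $s_{p-1}$ and the gates between two different pairs always find the larger letter on the left; we do not exchange at these gates. The gate inside a given pair occurs twice. The first time, we put the pair in decreasing order, which is always allowed. The second time, we exchange. In step 4, we exchange at every gate, which restores the word. In step 5, we go from $MHL$ to $HML$, and then leave $ML$ in place. Step 6 can now be run without failure.

For $Q$, choose $HLM$ in step 2 and interchange the treatments of steps 3 and 4. In step 5, leave $HL$ in place and then exchange $L$ and $M$.
\end{proof}

\section{Encoding a formula}\label{sec:sat}

\subsection{Nested formulas}

\para A \emph{monotone formula} on the variables $1,\dots,m$ consists of \emph{positive clauses} $C_1,\dots,C_r$ and \emph{negative clauses} $D_1,\dots,D_{r'}$, which are nonempty subsets of $\{1,\dots,m\}$. An assignment satisfies it if every positive clause contains a true variable and every negative clause contains a false variable.

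A \emph{rectilinear drawing} represents the variables, in order, by disjoint intervals of a horizontal line. The clauses are horizontal segments, above the line for the positive ones and below it for the negative ones. Each clause is joined to each of its variables by a vertical leg, and there are no crossings. We use the following result of de Berg and Khosravi \cite{dBK}.

\begin{theo}\label{th:dBK}
It is \NP-complete to decide whether a monotone formula with clauses of size at most three, given with a rectilinear drawing, is satisfiable.
\end{theo}

\para A clause $C$ is \emph{alive} at $j$ if $\min C\leq j\leq\max C$. We say that the list $C_1,\dots,C_r$ is \emph{nested} if:
\begin{itemize}
\item[(N1)] $\min C_1\leq\cdots\leq\min C_r$;
\item[(N2)] whenever $h<k$, $j\in C_h$ and $C_k$ is alive at $j$, we have $j\in C_k$.
\end{itemize}
In other words, among the clauses alive at $j$, those that contain $j$ come last.

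\begin{lemma}\label{lem:nested}
Given a rectilinear drawing, one can in polynomial time number the positive clauses and the negative clauses so that both lists are nested.
\end{lemma}

\begin{proof}
Sort the positive clauses by increasing minimum, and break ties by decreasing height. Then (N1) holds. Suppose that (N2) fails for $h<k$ and $j$. Then $\min C_k<j<\max C_k$, so the segment of $C_k$ passes over the whole interval of the variable $j$. The leg of $C_h$ at $j$ does not meet it. Hence $C_h$ is strictly lower than $C_k$. By our rule for ties, $\min C_h<\min C_k<j$. So the segment of $C_h$ passes over the variable $\min C_k$, and the leg of $C_k$ at this variable crosses it. This is a contradiction. The negative clauses are treated in the same way.
\end{proof}

\subsection{Description of the program}

\para Let $\Phi$ be a monotone formula whose two lists are nested. We use two letters $c_h,c'_h$ for each positive clause, two letters $d_h,d'_h$ for each negative clause, and three letters $H_j,M_j,L_j$ for each variable. We order them so that, for every $j$,
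$$
H_j>c_1>c_1'>\cdots>c_r>c_r'>M_j>d'_{r'}>d_{r'}>\cdots>d_1'>d_1>L_j.
$$
Outside the calls to $\Choice$, the word will be $W=PQ$, with $P$ made of letters of positive clauses and $Q$ of letters of negative clauses. A clause is \emph{present} from the insertion of its letters until their extraction.

\medskip
\noindent{\tt Program} $\Pi(\Phi)$. For $j=1,\dots,m$, do the following.
\begin{enumerate}
\item[(a)] For each $C_h$ with $\min C_h=j$, by increasing $h$, insert $c_h$ and then $c_h'$ at the end of $P$, using $\ins_l$.

For each $D_h$ with $\min D_h=j$, by increasing $h$, insert $d_h$ and then $d_h'$ at the beginning of $Q$, using $\ins_r$.
\item[(b)] Do $\Choice(a_j,b_j)$ with the letters $H_j,M_j,L_j$. Here $a_j$ and $b_j$ are twice the numbers of positive and of negative clauses containing $j$.
\item[(c)] For each $C_h$ with $\max C_h=j$, in any fixed order, do $\ext_l(c'_h,2g+1)$ and then $\ext_l(c_h,2g+1)$. Here $g$ is the number of present positive clauses of index less than $h$.

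For each $D_h$ with $\max D_h=j$, do the mirror instructions. That is, extract $d_h'$ and then $d_h$ with $\ext_r$, each time from the $(2g+1)$-th position counted from the right. Here $g$ is the number of present negative clauses of index less than $h$.
\end{enumerate}
All the positions in this program are determined by $\Phi$, and the program can be written down in polynomial time.

By (N1), the clauses of each sign are inserted in the order of their indices. So a letter inserted in $P$ is smaller than those already there, and a letter inserted in $Q$ is larger than those already there. The insertions in (a) are therefore forced. By Proposition~\ref{prop:only} and Lemma~\ref{lem:ext}, steps (b) and (c) preserve the decomposition $W=PQ$, as long as they do not fail.

A positive clause enters as $c_hc_h'$, and step (c) asks for its letters in the opposite order. The only chance to reverse them comes from a variable of the clause. We now make this precise.

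\subsection{Proof of the encoding}

\begin{prop}\label{prop:sat}
The program $\Pi(\Phi)$ is feasible if and only if $\Phi$ is satisfiable.
\end{prop}

\begin{proof}
Suppose first that a satisfying assignment is given. We build a run in which $P$ is the concatenation of the pairs $\{c_h,c_h'\}$ of the present clauses, by increasing index. Likewise, $Q$ is the concatenation of the pairs $\{d_h,d_h'\}$, by decreasing index. In particular, both words are chains of pairs. Step (a) preserves this property.

At step (b) for the variable $j$, the present clauses are those alive at $j$. By (N2), the last $a_j$ letters of $P$ are the pairs of the positive clauses containing $j$. The first $b_j$ letters of $Q$ are the pairs of the negative clauses containing $j$. We apply Proposition~\ref{prop:if} to $P$ if $j$ is true, and to $Q$ if $j$ is false.

Consider step (c) for a clause $C_h$. This clause contains a true variable, so its pair has been put in the order $c_h'c_h$, and has kept this order. It occupies positions $2g+1$ and $2g+2$. Both extractions can thus be run without failure, and they only delete the pair. The same holds for the negative clauses. So the program is feasible.

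\medskip
Conversely, fix a run without failure. Declare $j$ true if step (b) for $j$ changes $P$, and false otherwise. By Proposition~\ref{prop:only},
\begin{equation}\label{eq:assign}
\text{step (b) fixes $P$ if $j$ is false, and fixes $Q$ if $j$ is true.}
\end{equation}
Suppose that all the variables of a positive clause $C_h$ are false. We claim that, from the insertion of its letters until their extraction begins,
\begin{equation}\label{eq:wall}
P=P_1\ c_h\,c_h'\ P_2,
\end{equation}
where $P_1$ and $P_2$ consist of the remaining letters of the positive clauses of index less than $h$ and greater than $h$, respectively. We assume nothing about the order inside $P_1$ and $P_2$.

The claim holds just after the insertion, with $P_2$ empty. We check that each later operation preserves it. The insertions and extractions of negative clauses do not affect $P$. The insertion of a positive clause extends $P_2$.

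Consider step (b) for a variable $j$. If $j\in C_h$, then $P$ is unchanged by \eqref{eq:assign}. Suppose that $j\notin C_h$. Since $C_h$ is alive at $j$, (N2) shows that every positive clause containing $j$ has index greater than $h$. So $a_j\leq|P_2|$, and only letters of $P_2$ are permuted.

Consider the extraction of a letter of another positive clause $C_k$. If $k<h$, both this letter and the starting position of its extraction lie in $P_1$. If $k>h$, both lie in $P_2$. By Lemma~\ref{lem:ext}, the effect is to delete this letter and to permute some letters of the same factor. This proves the claim.

When the extraction of $C_h$ begins, we have $|P_1|=2g$. By \eqref{eq:wall}, the letter $c'_h$ is in position $2g+2$. So $\ext_l(c_h',2g+1)$ fails by Lemma~\ref{lem:ext}, which is a contradiction.

Hence every positive clause contains a true variable. The mirror argument, with the second half of \eqref{eq:assign}, shows that every negative clause contains a false variable.
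\end{proof}

\section{Proof of the theorem and consequences}\label{sec:end}

\para{\bf Proof of Theorem~\ref{th:main}.} Both problems belong to \NP. Indeed, a certificate is a run from $u$ to $w$ along a reduced expression of $v$, and the length of $v$ is at most quadratic in the number of letters. The second problem is a special case of the first, so it remains to prove that it is \NP-hard.

Start with a formula $\Phi$ as in Theorem~\ref{th:dBK}, and number its clauses as in Lemma~\ref{lem:nested}. By Proposition~\ref{prop:sat} and Lemma~\ref{lem:prog}, we can compute in polynomial time $x,y\in S_n$ and $i_1,\dots,i_m$ such that
$$
\Phi\text{ is satisfiable}\iff y\in R(x;s_{i_1},\dots,s_{i_m})=R(e;x,s_{i_1},\dots,s_{i_m}).
$$
By locality, we may append fixed points to $x$ and $y$, and so assume that $2n\geq m+1$. Complete the list $x,s_{i_1},\dots,s_{i_m}$ by copies of $e$ to a list $t_1,\dots,t_{2n}$. Proposition~\ref{prop:fold}, with $k=n$, gives an explicit $w\in S_{2n^2+n}$ such that
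$$
\Phi\text{ is satisfiable}\iff C(w)\subset C(u_n)\,C(v_n).
$$
The whole construction takes polynomial time.\hfill$\square$

\para{\bf Descriptions of Horn type.} A \emph{system of obstructions} for $\Tri$ is a polynomial $f$ together with a polynomial-time algorithm having the following property. A triple $(u,v,w)\in S_n^3$ lies outside $\Tri(n)$ if and only if the algorithm accepts $(u,v,w,J)$ for some string $J$ of length at most $f(n)$.

Any description of $\Tri(n)$ by a list of inequalities gives such a system, provided that each inequality can be evaluated in polynomial time and has a short, efficiently checkable proof of membership in the list. The list itself may be exponentially long. Horn's inequalities are of this kind, since a Littlewood--Richardson tableau proves that an inequality belongs to the list \cite{Ful}.

\begin{coro}\label{cor:Horn}
There is a system of obstructions for $\Tri$ if and only if $\NP=\coNP$.
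\end{coro}

\begin{proof}
Such a system exists exactly when membership in $\Tri(n)$ is in \coNP. By Theorem~\ref{th:main}, this problem is \NP-complete.
\end{proof}

\para{\bf Other Coxeter groups.}

\begin{coro}\label{cor:types}
For each of the families $B_n=C_n$, $D_n$ and $\widetilde A_n$, the following problem is \NP-complete: given $n$ in unary and reduced expressions of $u,v,w$, decide whether $T_w$ occurs in $T_uT_v$.
\end{coro}

\begin{proof}
Each of these groups has $S_n$ as a standard parabolic subgroup. The corresponding elements $T_x$ span a subalgebra with the same structure constants as the Hecke algebra of $S_n$. So the problem is \NP-hard by Theorem~\ref{th:main}. As before, a certificate is a sequence of choices in the rule for $T_xT_s$ along the expression of $v$. It is checked in polynomial time, using signed or affine permutations.
\end{proof}

\begin{thebibliography}{KLM08}

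\bibitem[APV17]{APV} P.~Abramenko, J.~Parkinson and H.~Van Maldeghem, \emph{Distance regularity in buildings and structure constants in Hecke algebras}, J. Algebra {\bf 481} (2017), 158--187.

\bibitem[dBK12]{dBK} M.~de Berg and A.~Khosravi, \emph{Optimal binary space partitions for segments in the plane}, Internat. J. Comput. Geom. Appl. {\bf 22} (2012), 187--205.

\bibitem[Bou68]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem[Cur88]{Cur} C.~W. Curtis, \emph{A further refinement of the Bruhat decomposition}, Proc. Amer. Math. Soc. {\bf 102} (1988), 37--42.

\bibitem[DM06]{DM} J.~A. De Loera and T.~B. McAllister, \emph{On the computation of Clebsch--Gordan coefficients and the dilation effect}, Experiment. Math. {\bf 15} (2006), 7--19.

\bibitem[Deo85]{Deo} V.~V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells}, Invent. Math. {\bf 79} (1985), 499--511.

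\bibitem[Ful00]{Ful} W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. {\bf 37} (2000), 209--249.

\bibitem[Iwa64]{Iwa} N.~Iwahori, \emph{On the structure of a Hecke ring of a Chevalley group over a finite field}, J. Fac. Sci. Univ. Tokyo Sect. I {\bf 10} (1964), 215--236.

\bibitem[KLM08]{KLM} M.~Kapovich, B.~Leeb and J.~J. Millson, \emph{The generalized triangle inequalities in symmetric spaces and buildings with applications to algebra}, Mem. Amer. Math. Soc. {\bf 192} (2008), no.~896.

\bibitem[Kaw75]{Kaw} N.~Kawanaka, \emph{Unipotent elements and characters of finite Chevalley groups}, Osaka J. Math. {\bf 12} (1975), 523--554.

\bibitem[KT99]{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of ${\rm GL}_n(\mathbb C)$ tensor products. I. Proof of the saturation conjecture}, J. Amer. Math. Soc. {\bf 12} (1999), 1055--1090.

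\bibitem[Mar04]{Marx} D.~Marx, \emph{Eulerian disjoint paths problem in grid graphs is NP-complete}, Discrete Appl. Math. {\bf 143} (2004), 336--341.

\bibitem[PR25]{PR} I.~Pak and C.~Robichaux, \emph{Vanishing of Schubert coefficients in probabilistic polynomial time}, preprint, 2025.

\bibitem[SSV97]{SSV} B.~Shapiro, M.~Shapiro and A.~Vainshtein, \emph{On combinatorics and topology of pairwise intersections of Schubert cells in ${\rm SL}_n/B$}, in The Arnold--Gelfand Mathematical Seminars, Birkh\"auser, Boston, 1997.

\bibitem[Zel85]{Zel} A.~V. Zelevinsky, \emph{Two remarks on graded nilpotent classes}, Russian Math. Surveys {\bf 40} (1985), 249--250.

\end{thebibliography}
\end{document}
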